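# A short construction of negatively curved minimal surfaces in the four-sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caniato proved that for every large $m$ the round $\mathbb S^4$ contains a closed embedded minimal surface of genus $m^2+1$ with negative Gaussian curvature, with areas tending to $4\pi^2$. We give a short proof that uses only textbook elliptic theory. Half of the surface is found as a harmonic map from a flat torus with one round hole, by a single application of Schauder's fixed point theorem. A small modification gives every sufficiently large genus, which answers a question of Caniato.

## 1. Introduction

Yau [Y, Problem 101] asked whether a round sphere can contain a closed minimal surface of negative curvature. There is none in $\mathbb S^3$ (Lawson [L]), and the curvature cannot be constant (Bryant [B]). Song [S] constructed branched examples in high dimensions that are nearly hyperbolic on average. Ancona, Labourie, Roig Sanchis and Toulisse [ALRT] then found negatively curved immersed examples in all spheres of large dimension. The best known result is the following.

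**Theorem A** (Caniato [C, Theorem 1.1]). *For every sufficiently large integer $m$, the unit sphere $\mathbb S^4$ contains a smooth closed connected embedded minimal surface $\Sigma_m$ of genus $m^2+1$ with everywhere negative Gaussian curvature, and $\operatorname{Area}(\Sigma_m)\to4\pi^2$.*

To my knowledge, the proof in [C] is the only one so far. It glues catenoids to graphs of Green functions and applies the linearised doubling theory of Kapouleas and McGrath [KM]. It then develops a second linear theory for the extra normal direction, solves two nested fixed point problems, and follows the curvature through both deformations.

**What is new.** Sections 2–5 give a complete and much shorter proof of Theorem A, using no result of [C] or [KM]. We solve for a conformal parametrisation instead of a normal graph. This simplifies each step.

* The equation is semilinear, and the only operator to invert is the flat Laplacian. No Jacobi operator, approximate kernel or glued initial surface appears.
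* Conformality reduces to one scalar condition at one point.
* The curvature is estimated by one computation, valid on the necks and the sheets alike.

Section 6, which is not needed for Theorem A, proves a stronger statement. It answers the question in [C, §1.3] of whether every sufficiently large genus occurs.

**Theorem B.** *For every sufficiently large integer $n$, the unit sphere $\mathbb S^4$ contains a smooth closed connected orientable embedded minimal surface of genus $n+1$ with everywhere negative Gaussian curvature. The areas tend to $4\pi^2$.*

**Credit.** The geometric idea of doubling the Clifford torus in the direction normal to $\mathbb S^3\subset\mathbb S^4$ is Caniato's, following the doubling in $\mathbb S^3$ by Kapouleas and Yang [KY]. Adjusting parameters inside a Schauder argument is standard in such constructions. The description of a symmetric surface as the double of a perforated domain appears in [KKMS]. Forcing a Hopf differential to vanish by symmetry is a classical device, used recently in [S, ALRT, R].

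**Tools.** We use the basic theory of the flat Laplacian: solvability of the Dirichlet and Neumann problems, the maximum principle, interior $W^{2,4}$ and Schauder estimates, and the embedding $W^{2,4}\subset C^{1,1/2}$ in dimension two. We also use three standard facts.

* *Harnack's inequality* [GT, Theorems 8.17–8.18]. If $U$ is a connected open subset of a flat surface, $S\subset U$ is compact, and $0\le w\in W^{2,4}_{\rm loc}(U)$, then $\sup_S w\le C(U,S)\,(\inf_S w+\sup_U|\Delta w|)$.
* *Schauder's theorem* [GT, Corollary 11.2]. A continuous self-map of a nonempty closed convex subset of a Banach space has a fixed point if its image is precompact.
* *The Hopf differential* $g(\partial Y,\partial Y)\,dz^2$ of a harmonic map $Y$ from a Riemann surface is holomorphic. If it vanishes and $dY$ is nowhere zero, then $Y$ is a conformal minimal immersion. A nonzero holomorphic quadratic differential on a closed surface of genus two has four zeros, counted with multiplicity.

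Throughout, $z=x_1+ix_2$ and $\partial=\frac12(\partial_1-i\partial_2)$. The operators $\nabla$ and $\Delta$ are Euclidean.

## 2. The equations

### The target

Put $\varepsilon=\sqrt2\,\pi/m$. For $y\in\mathbb R^4$ with $\varepsilon|y_3|,\varepsilon|y_4|<\pi/4$, define a point of $\mathbb S^4\subset\mathbb C^2\times\mathbb R$ by
$$
P(y)=\Big(\cos(\varepsilon y_4)\cos(\tfrac\pi4+\varepsilon y_3)\,e^{i\sqrt2\varepsilon y_1},\ \cos(\varepsilon y_4)\sin(\tfrac\pi4+\varepsilon y_3)\,e^{i\sqrt2\varepsilon y_2},\ \sin(\varepsilon y_4)\Big).
$$
When $y_1,y_2$ are taken modulo $m$, this is a diffeomorphism onto a neighbourhood of the Clifford torus. Abbreviate
$$
c=\cos\varepsilon y_4,\qquad t=\tan\varepsilon y_4,\qquad s=\sin2\varepsilon y_3,\qquad q=\cos2\varepsilon y_3 .
$$
The round metric pulls back to $\varepsilon^2g$, where
$$
g=c^2h+dy_4^2,\qquad h=(1-s)\,dy_1^2+(1+s)\,dy_2^2+dy_3^2 .
$$
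Thus $g$ has constant curvature $\varepsilon^2$. Its isometries include the translations in $(y_1,y_2)$, the reflection $y_4\mapsto-y_4$, and
$$
R(y)=(-y_2,\,y_1,\,-y_3,\,y_4).
$$
The geodesic equation of $g$ is $\ddot y=N(\dot y)$, where
$$
\begin{aligned}
N_1(p)&=2\varepsilon\Big(tp_4+\frac{q\,p_3}{1-s}\Big)p_1,&
N_3(p)&=2\varepsilon t\,p_4p_3+\varepsilon q\,(p_2^2-p_1^2),\\
N_2(p)&=2\varepsilon\Big(tp_4-\frac{q\,p_3}{1+s}\Big)p_2,&
N_4(p)&=-\tfrac\varepsilon2\sin(2\varepsilon y_4)\,h(p,p).
\end{aligned}\tag{1}
$$
Hence a map $Y$ from a plane domain is harmonic if and only if
$$
\Delta Y=N[Y]:=N(\partial_1Y)+N(\partial_2Y),\tag{2}
$$
with coefficients evaluated at $Y$. We often identify $(y_1,y_2)$ with $y_1+iy_2$.

### The domain

Let $T=\mathbb C/\mathbb Z[i]$ and $r(z)=\operatorname{dist}(z,\mathbb Z[i])$. Functions on $T$ are regarded as periodic functions on $\mathbb C$. For $0<\tau<1/100$, let $\Omega=\{r\ge\tau\}\subset T$, and let $\widetilde\Omega$ be its preimage in $\mathbb C$.

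We seek a solution of (2) on $\widetilde\Omega$ such that $Y-(z,0,0)$ is periodic and
$$
\partial_rY_1=\partial_rY_2=\partial_rY_3=0,\quad Y_4=0\qquad\text{on }\{r=\tau\}.\tag{3}
$$
We also require $Y$ to be *equivariant*, meaning $Y(iz)=RY(z)$.

The model is the Euclidean half-catenoid
$$
Z(z)=\big(z+\tau^2/\bar z,\ 0,\ 2\tau\log(|z|/\tau)\big),\qquad |z|\ge\tau .
$$
It is a conformal embedding with harmonic components, and it satisfies (3) on $|z|=\tau$.

## 3. The linear estimate

Let $v\in W^{2,4}(\Omega;\mathbb R^4)$ satisfy (3). We always extend it to $\{r>\tau/2\}$ using the inversion $z\mapsto\tau^2/\bar z$, evenly for $v_1,v_2,v_3$ and oddly for $v_4$. By (3), the extension is of class $W^{2,4}$.

For $z\in\Omega$, let $[u](z)$ be the $W^{2,4}$ norm of the rescaled function
$$
\zeta\mapsto u(z+r(z)\zeta),\qquad|\zeta|<1/4 .
$$
It controls the $C^{1,1/2}$ norm of that function, and in particular $|u|+r|\nabla u|$ at $z$. Write $\langle F\rangle$ for the mean of $F$ over $\Omega$.

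**Lemma 1.** *Let $F\in L^\infty(\Omega;\mathbb R^4)$ be equivariant. There is a unique equivariant $v\in W^{2,4}(\Omega;\mathbb R^4)$ satisfying (3) and $\Delta v=F-\langle F\rangle$. With $C$ independent of $\tau$,*
$$
[v_j]\le C\sup r^2|F_j|\quad(j=1,2,3),\qquad [v_4]\le Cr\sup|F_4| .
$$

*Proof.* The first three components of an equivariant function have mean zero on $\Omega$ and on each circle $\{r=\rho\}$ with $\rho\le1/8$. So $v_1,v_2,v_3$ must be the mean-zero solutions of their Neumann problems, and $v_4$ must be the solution of its Dirichlet problem. These solutions exist, and their uniqueness makes $v$ equivariant.

Let $j\le3$ and normalise so that $r^2|F_j|\le1$. Then $r^2|\Delta v_j|\le1$ on all of $\{r>\tau/2\}$. Let $u=\pm v_j$ attain its maximum at $z_0\in\Omega$, and put $\rho=r(z_0)$. The function $w=u(z_0)-u$ is nonnegative and vanishes at $z_0$. Apply Harnack's inequality to it, with
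$$
(U,S)=\begin{cases}(\{\rho/2<r<2\rho\},\ \{r=\rho\})&\text{if }\rho\le1/8,\\ (\{r>1/16\},\ \{r\ge1/8\})&\text{if }\rho>1/8.\end{cases}
$$
Up to scaling there are only two such pairs, so $w\le C$ on $S$. Averaging over a circle $\{r=\text{const}\le 1/8\}$ contained in $S$ gives $u(z_0)\le C$. Thus $|v_j|\le C$.

Now normalise so that $|F_4|\le1$. Extend $F_4-\langle F_4\rangle$ by zero to $T$. This function has mean zero, so it equals $\Delta p$ for a function $p$ on $T$ with $p(0)=0$ and $|\nabla p|\le C$. The difference $v_4-p$ is harmonic on $\Omega$ and is bounded by $C\tau$ on the boundary. The maximum principle gives $|v_4|\le Cr$. This bound and $|\Delta v_4|\le C$ persist on $\{r>\tau/2\}$.

The interior $W^{2,4}$ estimate on the rescaled discs $|\zeta|<1/2$ now gives both claims. ∎

## 4. Existence

Let $Q=\{|x_1|,|x_2|\le\frac12,\ |z|\ge\tau\}$. This is one cell of $\widetilde\Omega$, and $r=|z|$ on it.

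**Proposition 2.** *For every small $\varepsilon$ there are a number $\tau$ with $2\le\varepsilon^2\log(1/\tau)\le4$ and a smooth solution $Y$ of (2)–(3) with the following properties.*

1. *$Y-(z,0,0)$ is periodic.*
2. *The reflection $y_4\mapsto -y_4$ extends $Y$ to a smooth harmonic map on the double $\widetilde\Sigma$ of $\widetilde\Omega$, with zero Hopf differential.*
3. *On $Q$, for $k=0,1,2$ and with $C$ independent of $\varepsilon$,*
$$
r^k|\nabla^k(Y_j-Z_j)|\le C\tau^2\quad(j=1,2,3),\qquad r^k|\nabla^k(Y_4-Z_4)|\le C\tau r.\tag{4}
$$

*Proof.* **Step 1: the fixed point map.** Fix a smooth cutoff $\chi(r)\in[0,1]$ equal to $1$ for $r\le1/8$ and to $0$ for $r\ge1/4$. Define
$$
D=\chi/\bar z,\qquad G=\chi\log r
$$
near $0$, and extend them periodically. Their Laplacians on $T\setminus\{0\}$ are smooth and vanish for $r<1/8$. The divergence theorem gives $\int_\Omega\Delta G=-2\pi$.

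Let $M\ge1$ be a constant to be chosen, and let $\Omega_*=\{r\ge e^{-4/\varepsilon^2}\}\subset T$. Let $\mathcal S$ be the set of triples $(F,a,\kappa)\in L^4(\Omega_*;\mathbb R^4)\times\mathbb R^2$ such that $F$ is equivariant and
$$
r^2|F_j|\le M^2\ \ (j=1,2,3),\qquad|F_4|\le M,\qquad1\le a\le3,\qquad2\le\kappa\le4 .
$$
This set is nonempty, closed, bounded and convex.

Given such a triple, put $\tau=e^{-\kappa/\varepsilon^2}$. Let $v$ be the solution given by Lemma 1 for $F|_\Omega$, and set
$$
Y_1+iY_2=z+\tau^2(D+v_1+iv_2),\qquad Y_3=\tau^2v_3,\qquad Y_4=a\tau\big(\log\tfrac1\tau+G+v_4\big).\tag{5}
$$
This map is equivariant and satisfies (3). It solves (2) exactly when $\Delta v=F'$, where
$$
F_1'+iF_2'=\frac{N_1[Y]+iN_2[Y]}{\tau^2}-\Delta D,\qquad F_3'=\frac{N_3[Y]}{\tau^2},\qquad F_4'=\frac{N_4[Y]}{a\tau}-\Delta G.\tag{6}
$$
The function $F'$ is equivariant because $R$ is a linear isometry of $g$. Extend it by zero to $\Omega_*$, and define
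$$
a'=a+|\partial_2Y(\tau)|_g-|\partial_1Y(\tau)|_g,\qquad\kappa'=\kappa+\frac12\int_\Omega F_4' .
$$
Here the derivatives are evaluated at the boundary point $z=\tau$. We shall find a fixed point of $(F,a,\kappa)\mapsto(F',a',\kappa')$.

**Step 2: the map preserves $\mathcal S$.** In this step $C$ and the constants in $O(\cdot)$ are independent of $M$, and $\varepsilon$ is small depending on $M$. The symbol $o(1)$ refers to $\varepsilon\to0$ with $M$ fixed, uniformly on $\mathcal S$. Note that $\tau\le e^{-2/\varepsilon^2}$ is smaller than any power of $\varepsilon$, and that $0\le\kappa+\varepsilon^2G\le4$ on $\Omega$.

By Lemma 1,
$$
\begin{gathered}
|\nabla(Y_1-x_1)|+|\nabla(Y_2-x_2)|\le C\tau^2/r^2+CM^2\tau^2/r\le C,\\
|Y_3|+r|\nabla Y_3|\le CM^2\tau^2,\qquad\varepsilon^2|Y_4|\le C\tau,\qquad r|\nabla Y_4|\le CM\tau .
\end{gathered}\tag{7}
$$
In particular $\varepsilon Y_3$ and $\varepsilon Y_4$ are $o(1)$, so $Y$ takes values in the domain of $P$. Also $\varepsilon|t|\le C\tau$. Substituting in (1) gives
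$$
r^2(|F_1'|+|F_2'|)\le C(M+\varepsilon M^2),\qquad r^2|F_3'|\le C(M^3\tau^2+\varepsilon M^2).
$$
Put $E=h(\partial_1Y,\partial_1Y)+h(\partial_2Y,\partial_2Y)$. Then $E\le C$ and $E=2+O(M^2\tau^2/r^2)$, and
$$
\frac{N_4[Y]}{a\tau}=-(1+o(1))\,(\kappa+\varepsilon^2G+\varepsilon^2v_4)\,E .
$$
This function is bounded by $C$, and it equals $-2\kappa+o(1)$ outside any fixed neighbourhood of $0$. Therefore
$$
|F_4'|\le C,\qquad\int_\Omega F_4'=2\pi-2\kappa+o(1),\qquad\kappa'=\pi+o(1).
$$
At $z=\tau$, formulas (3) and (5) give
$$
\partial_1Y=(0,0,0,\,a+O(M\tau)),\qquad\partial_2Y=(0,2,0,0)+O(M^2\tau),\qquad\partial_2Y_4=0.\tag{8}
$$
Hence $a'=2+O(M^2\tau)$.

Fix $M$ so large that $C\le M$ and $C(M+1)\le M^2$. Then $(F',a',\kappa')\in\mathcal S$ for all small $\varepsilon$. From now on, constants may depend on $M$.

**Step 3: there is a fixed point.** Fix $\varepsilon$. Take a sequence in $\mathcal S$ with $F^\nu\rightharpoonup F$ weakly in $L^4$, $a^\nu\to a$ and $\kappa^\nu\to\kappa$. For large $\nu$, the reflected solutions $v^\nu$ are bounded in $W^{2,4}(\{r>3\tau/4\})$, so they are precompact in $C^1$.

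Every subsequential limit is equivariant and solves the problem of Lemma 1 for $F$ and $\tau$. By uniqueness, $v^\nu\to v$ in $C^1$. The functions $(F^\nu)'$ therefore converge to $F'$ boundedly and almost everywhere, hence in $L^4$. The new parameters converge to $a'$ and $\kappa'$ as well.

Since $\mathcal S$ is weakly sequentially compact, the map is continuous and has precompact image. Schauder's theorem gives a fixed point.

**Step 4: the fixed point is harmonic and conformal.** The equation $\kappa'=\kappa$ gives $\langle F\rangle=0$. So $\Delta v=F=F'$, and $Y$ solves (2).

Use the reflected $v$ to extend (5) to $\{r>\tau/2\}$. Under $z\mapsto\tau^2/\bar z$, the components $Y_1,Y_2,Y_3$ are even and $Y_4$ is odd. Harmonicity is conformally invariant and $y_4\mapsto-y_4$ is an isometry. So the extended map is a $W^{2,4}_{\rm loc}$ solution of (2), and it is smooth by Schauder estimates. Thus $Y$ extends to a smooth harmonic map on $\widetilde\Sigma$.

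Its Hopf differential $\Phi\,dz^2$ is holomorphic and periodic. It therefore descends to the double of $\Omega$, a closed Riemann surface of genus two. At $z=\tau$, the vectors $\partial_1Y$ and $\partial_2Y$ are orthogonal by (8), and they have equal length because $a'=a$. So $\Phi(\tau)=0$.

Equivariance gives $\Phi(iz)=-\Phi(z)$. Hence $\Phi$ vanishes at $\pm\tau$ and $\pm i\tau$. It also vanishes at $(1+i)/2$, which is fixed by $z\mapsto iz$ on $T$. These are five distinct zeros, so $\Phi\equiv0$.

**Step 5: the estimates.** By Lemma 1, the bounds (7) on $Y_3$, $Y_4$ and the first derivatives of $Y$ also hold in the $C^{0,1/2}$ norm on each rescaled disc $|\zeta|<1/4$. This norm is submultiplicative, so the substitution in Step 2 bounds $r(z)^2F_j'$ ($j\le3$) and $F_4'$ by $C$ in the same norm. Interior Schauder estimates for $\Delta v=F'$ give
$$
r^k|\nabla^kv_j|\le C\quad(j\le3),\qquad r^k|\nabla^kv_4|\le Cr\qquad(k=0,1,2).
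$$
On $Q$, the first three components of $Y-Z$ are $\tau^2\big((\chi-1)/\bar z+v_1+iv_2,\ v_3\big)$, and
$$
Y_4-Z_4=(a-2)\tau\log(r/\tau)+a\tau\big((\chi-1)\log r+v_4\big).
$$
Since $a=a'=2+O(\tau)$ and $\tau\log(r/\tau)\le r$, estimate (4) follows. ∎

## 5. Proof of Theorem A

Let $Y$ be given by Proposition 2. By periodicity and reflection, it suffices to prove pointwise estimates on $Q$. There (4) gives
$$
\begin{gathered}
|\nabla(Y_1-x_1)|+|\nabla(Y_2-x_2)|\le C\tau^2/r^2,\qquad |s|+r|\nabla Y_3|+r^2|\nabla^2Y_3|\le C\tau^2,\\
\varepsilon|t|+r|\nabla Y_4|\le C\tau,\qquad|\nabla(Y-Z)|+r|\nabla^2(Y-Z)|\le C\tau .
\end{gathered}\tag{9}
$$
Also $|\nabla Z|+r|\nabla^2Z|\le C$.

The induced metric is $\lambda|dz|^2$, where $\lambda=|\partial_1Y|_g^2$. For the catenoid the corresponding factor is $\lambda_0=(1+\tau^2/r^2)^2$. By (9), the coefficients of $g$ along $Y$ are Euclidean up to $O(\tau)$, and their gradients are $O(\tau/r)$. Hence
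$$
|\lambda-\lambda_0|+r|\nabla(\lambda-\lambda_0)|\le C\tau.\tag{10}
$$
In particular $\frac12\le\lambda\le5$, so $Y$ is a minimal immersion of $\widetilde\Sigma$.

### Curvature

The second fundamental form of $Y$, evaluated on $(\partial,\partial)$, is the complex vector
$$
B=\partial^2Y-N(\partial Y)-(\partial\log\lambda)\,\partial Y .
$$
The Gauss equation in $(\mathbb R^4,g)$ reads
$$
K=\varepsilon^2-4|B|_g^2/\lambda^2 .
$$
The curvature in the unit sphere is $K/\varepsilon^2$, which has the same sign.

The third component of $B$ cancels the ambient curvature. Indeed, (9) gives $(\partial Y_1)^2-(\partial Y_2)^2=\frac12+O(\tau^2/r^2)$, and (10) gives $|\partial\log\lambda|\le C/r$. From (1), (9) and the formula for $g$ we obtain
$$
B_3=\varepsilon/2+O(\tau^2/r^2),\qquad\lambda=c^2+O(\tau^2/r^2).
$$
Therefore
$$
\Big|\frac{2cB_3}{\lambda}\Big|^2=\Big|\frac\varepsilon c+O\Big(\frac{\tau^2}{r^2}\Big)\Big|^2\ge\varepsilon^2+\varepsilon^2t^2-C\varepsilon\frac{\tau^2}{r^2}.
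$$
Write $B'=(B_1,B_2,0,B_4)$. Since $g$ is diagonal and nearly Euclidean, and $\lambda\le5$,
$$
K\le C\varepsilon\frac{\tau^2}{r^2}-\varepsilon^2t^2-\frac1{10}|B'|^2.\tag{11}
$$

For the catenoid, direct differentiation shows that $B^0=\partial^2Z-(\partial\log\lambda_0)\partial Z$ satisfies $B^0_3=0$ and $|B^0|=\tau/r^2$. For $j\ne3$, (1) and (9) give $|N_j(\partial Y)|\le C\tau$. With (9) and (10), this yields $|B'-B^0|\le C\tau/r$. We can therefore fix $\delta\in(0,1/4)$, independent of $\varepsilon$, such that
$$
|B'|\ge\frac{\tau}{2r^2}\quad\text{and}\quad\partial_rY_4\ge\frac{2\tau}r-C\tau>0\qquad\text{for }r\le\delta.\tag{12}
$$
On the rest of $Q$, for small $\varepsilon$, estimate (4) gives
$$
\varepsilon^2Y_4\ge2\tau(2+\varepsilon^2\log\delta)-C\varepsilon^2\tau\ge\tau\qquad\text{for }r\ge\delta.\tag{13}
$$
There we have $\varepsilon^2t^2\ge\varepsilon^4Y_4^2\ge\delta^2\tau^2/r^2$. In both regions, (11) gives
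$$
K\le\big(C\varepsilon-\min\{\tfrac1{40},\delta^2\}\big)\frac{\tau^2}{r^2}<0
$$
once $\varepsilon$ is small.

### Injectivity

By (3), (12) and (13), $Y_4>0$ in the interior of $\widetilde\Omega$. So $Y_4<0$ in the interior of the other half of $\widetilde\Sigma$, and it suffices to prove that $Y$ is injective on $\widetilde\Omega$.

Put $W=Y_1+iY_2$. By (4), the periodic function $W-z$ has size at most $2\tau$, and its differential has operator norm at most $\tau^2/r^2+C\tau$. Suppose that $Y(z)=Y(z')$. Then $|z-z'|\le4\tau$.

If $r(z)\ge10\tau$, the segment from $z$ to $z'$ lies in $\{r\ge6\tau\}$. The function $W-z$ is a contraction on that segment, so $z=z'$.

Otherwise, after a lattice translation, both points lie in $\{\tau\le|z|\le14\tau\}$. On the annulus $1\le|\zeta|\le14$, estimate (4) shows that $\tau^{-1}Y(\tau\zeta)$ is $O(\tau)$-close in $C^1$ to the fixed embedding $(\zeta+1/\bar\zeta,\,0,\,2\log|\zeta|)$. Embeddings of a compact manifold with boundary form a $C^1$-open set, so again $z=z'$.

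### Genus and area

The injective immersion $Y$ commutes with translations by $\mathbb Z[i]$. Hence $P\circ Y$ embeds the closed surface $\widetilde\Sigma/m\mathbb Z[i]$ in $\mathbb S^4$. Its image $\Sigma_m$ is minimal and negatively curved. It is a connected $m^2$-fold unbranched cover of a surface of genus two, so its genus is $m^2+1$.

Finally, $\Sigma_m$ consists of $2m^2$ copies of $Q$, and $\lambda=1+O(\tau/r)$ by (10). Thus
$$
\operatorname{Area}(\Sigma_m)=2m^2\varepsilon^2\int_Q\lambda=4\pi^2+O(\tau)\longrightarrow4\pi^2 .
$$
This proves Theorem A. ∎

## 6. Every large genus

To prove Theorem B we replace $\mathbb Z[i]$ by another lattice. Only the symmetry $z\mapsto-z$ remains available, and three more real parameters compensate for the loss. Constants follow the conventions of Step 2.

**The lattice.** Put $\varepsilon=\sqrt2\,\pi/\sqrt n$, so that $P$ has period lattice $\sqrt n\,\mathbb Z[i]$. With $m=\lfloor\sqrt n\rfloor$, let
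$$
\Lambda=n^{-1/2}\{\alpha+i\beta:\ \alpha,\beta\in\mathbb Z,\ \ \beta\equiv m\alpha \bmod n\}.
$$
This lattice has covolume one and contains $\sqrt n\,\mathbb Z[i]$ with index $n$. If $|\alpha|,|\beta|\le m-1$, then $|\beta-m\alpha|<n$, so the congruence forces $\beta=m\alpha$ and hence $\alpha=\beta=0$. Thus nonzero vectors of $\Lambda$ have length at least $m/\sqrt n$, which tends to $1$.

Add parameters $\mu\in\mathbb C$ and $b\in\mathbb R$ with $|\mu|,|b|\le M^3$. Put
$$
Az=z+\tau^2\mu\bar z,\qquad T=\mathbb C/A^{-1}\Lambda .
$$
For large $n$, these tori have area $1+o(1)$ and no closed geodesic shorter than $0.9$. They lie in a compact family, so the elliptic constants of Section 3 are uniform. Define $r,\Omega,D,G$ on $T$ as before. "Equivariant" now means that the first two components are odd and the last two are even.

**The linear estimate.** Lemma 1 and its proof are unchanged for $v_1,v_2,v_4$. Write $\hat u(\rho)$ for the mean of $u$ on $\{r=\rho\}$, and normalise $v_3$ by $\hat v_3(\tau)=0$. We add to the definition of $\mathcal S$ the closed convex condition
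$$
|\hat F_3(\rho)|\le1/\rho\qquad\text{for almost every }\rho\le1/8.\tag{14}
$$
Then $|\langle F_3\rangle|\le CM^2$, and on $[\tau,1/8]$ we have
$$
(\rho\hat v_3')'=\rho(\hat F_3-\langle F_3\rangle)=O(M^2),\qquad\hat v_3(\tau)=\hat v_3'(\tau)=0 .
$$
So $|\hat v_3|\le CM^2$ there. The Harnack argument needs only this bound on circle means, and it again gives $[v_3]\le CM^2$.

To keep the Banach space fixed, we define the sources $F$ on $\{r\ge e^{-4/\varepsilon^2}\}\subset\mathbb C/\Lambda$. We move them to and from $T$ by the diffeomorphism
$$
T\to\mathbb C/\Lambda,\qquad z\mapsto Az-\tau^2\mu\,\chi\bar z,
$$
where $\chi\bar z$ is extended periodically. This map is odd, is the identity for $|z|\le1/8$, and depends smoothly on the parameters. It changes $r$ by a factor $1+o(1)$, so it affects only the constants $C$.

**The fixed point map.** Put $W_0=z+\tau^2(D+v_1+iv_2)$. In (5), keep $Y_4$ and take
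$$
W=Y_1+iY_2=AW_0,\qquad Y_3=\tau^2(b/\varepsilon+v_3).
$$
Condition (3) still holds. In (6), replace $N_1[Y]+iN_2[Y]$ by its image under $A^{-1}$.

The first bound in (7) gains a term $CM^3\tau^2$, and the bound on $|Y_3|$ becomes $\varepsilon|Y_3|\le CM^3\tau^2$. The conclusions of Step 2 for $F_1',F_2',F_4',a',\kappa'$ are unchanged.

For the remaining quantities, observe that
$$
\partial W=1+O(M^2\tau^2/r),\qquad\bar\partial W=\tau^2\big(\mu-\chi\bar z^{-2}+O(M^2/r)\big).
$$
Since $|\nabla Y_1|^2-|\nabla Y_2|^2=4\operatorname{Re}(\partial W\,\bar\partial W)$, formula (1) gives
$$
F_3'=-4\varepsilon\big(\operatorname{Re}\mu-\chi\operatorname{Re}z^{-2}+O(M^2/r)\big).
$$
The middle term has zero mean on circles. So for small $\varepsilon$ the function $F_3'$ satisfies both $r^2|F_3'|=o(1)$ and (14). Moreover
$$
I:=\frac1{4\varepsilon}\int_\Omega F_3'=-\operatorname{Re}\mu+O(M^2).
$$

The coefficient of the Hopf differential is
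$$
\Phi=c^2\Big(\partial W\,\overline{\bar\partial W}-s\big((\partial Y_1)^2-(\partial Y_2)^2\big)+(\partial Y_3)^2\Big)+(\partial Y_4)^2 .
$$
At $z=1/3$ we have $s=2\tau^2b+O(M^2\tau^2)$ and $(\partial Y_1)^2-(\partial Y_2)^2=\frac12+o(1)$, while $\partial Y_4=O(M\tau)$. Hence
$$
J:=\tau^{-2}\Phi(1/3)=\bar\mu-b+O(M^2).
$$
Define
$$
\mu'=\mu+I+i\operatorname{Im}J,\qquad b'=b+I+\operatorname{Re}J .
$$
Both are $O(M^2)$, hence at most $M^3$ in size if $M$ is large. The enlarged map therefore preserves the enlarged set $\mathcal S$. The argument of Step 3, applied to the periodic lifts on compact subsets of $\mathbb C$, gives a fixed point.

**Conclusion.** At the fixed point, $I=J=0$ and $\int_\Omega F_4=0$. Thus $\langle F\rangle=0$, and $Y$ is harmonic and extends smoothly to the double as in Step 4.

The even function $\Phi$ vanishes at $\pm\tau$ and $\pm1/3$. The Hopf differential also vanishes at the mirror images of $\pm1/3$ in the other half of the double. These are six distinct zeros on a surface of genus two, so $\Phi\equiv0$.

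Let $Q$ now be the Voronoi cell of $0$ in $A^{-1}\Lambda$, with the disc $\{|z|<\tau\}$ removed. Step 5 gives (4) on $Q$, after the constant $\tau^2b/\varepsilon$ is subtracted from $Y_3$. This constant contributes only $O(\tau^2)$ to $s$. So (9)–(13) hold as stated, and $K<0$. The proof of injectivity applies with $W_0=A^{-1}W$ in place of $W$.

Finally, $Y(z+p)=Y(z)+(Ap,0,0)$ for $p\in A^{-1}\Lambda$. Hence $P\circ Y$ embeds $\widetilde\Sigma/A^{-1}(\sqrt n\,\mathbb Z[i])$. This is a connected $n$-fold unbranched cover of a Riemann surface of genus two, so it is orientable of genus $n+1$. Its area is $2n\varepsilon^2\int_Q\lambda\to4\pi^2$. This proves Theorem B. ∎
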